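\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Thm}{Theorem}
\newtheorem{lemma}[Thm]{Lemma}
\def\proof{{\it Proof: }}
\def\qed{\nobreak\hfill $\square$\medskip}
\def\bbbr{{\mathbb R}}
\def\bbbc{{\mathbb C}}
\def\iH{{\cal H}}
\def\im{\mathrm{i}}
\def\eps{\varepsilon}
\def\Det{\mathrm{Det}\,}
\def\Tr{\mathrm{Tr}\,}
\def\Real{\mathrm{Re}\,}
\def\Cov{\mathrm{Cov}}
\def\Diag{\mathrm{Diag}\,}

\begin{document}
\ \vskip 1cm
\centerline{\large {\bf Quantum Fisher information, Holevo information}}
\bigskip
\centerline{\large {\bf and the quantum Jeffreys prior}}
\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Holevo information of an ensemble is bounded from above by determinants
of quantum Fisher informations and from below by determinants of quantum
covariances. These bounds lead to the quantum version of the theorem of
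Clarke and Barron for every regular parametric model, of any rank and in
finite or infinite dimension. The redundancy of Bayes mixtures and the
minimax redundancy are determined up to $o(1)$. The resulting Jeffreys prior
is given by a geometric mean of Fisher determinants, and no monotone metric
has this volume element on all models.
\end{abstract}

\bigskip

\section{Introduction}

The square root of the determinant of the Fisher information matrix was
proposed as a prior density by Jeffreys \cite{Je}. Its meaning in information
theory was anticipated by Bernardo \cite{Be} and established by Clarke and
Barron \cite{CB1,CB2}. Let $P_\theta$ be a regular family of probability
distributions with $p$ real parameters and Fisher matrix $F(\theta)$, and let
$w$ be a prior density. Then the relative entropy satisfies
\begin{equation}\label{E:CB}
S\Big(P_\theta^{\otimes n}\,\Big\|\int P_\eta^{\otimes n}w(\eta)\,d\eta\Big)
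=\frac p2\log\frac n{2\pi e}+\log\frac{\sqrt{\Det F(\theta)}}{w(\theta)}+o(1).
\end{equation}
The left-hand side is the redundancy, that is, the code length lost by not
knowing $\theta$. Its average is the information carried by the sample about
the parameter. Jeffreys' prior asymptotically maximizes this average and
determines the minimax redundancy.

For density operators there are infinitely many monotone Fisher informations
\cite{P1}, so there are infinitely many determinants. The dynamical
uncertainty principle \cite{An,GII}, in the general form given by Gibilisco,
Hiai and Petz \cite{GHP}, compares them with determinants of quantum
covariances. It does not tell which determinant measures an amount of
information. Formula (\ref{E:CB}) can decide this, because its left-hand side
has a canonical quantum version.

The problem of a quantum form of (\ref{E:CB}) was raised by Krattenthaler and
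Slater \cite{KS}, who studied the qubit. Hayashi \cite{Ha} solved the minimax
problem for the family of all $d\times d$ density matrices by the
representation theory of the unitary group. For other families the leading
term $\frac p2\log n$ is known from state compression \cite{YBCH}, and
logarithmic bounds for group orbits are in \cite{GMS}. To our knowledge the
constant term has not been found for general models, even with one parameter.

We show that (\ref{E:CB}) holds for every regular quantum model when
$\sqrt{\Det F}$ is replaced by
\begin{equation}\label{E:J}
J(\theta):=\exp\Big(\frac12\int_0^1\log\Det F_s(\theta)\,ds\Big).
\end{equation}
The matrices $F_s$ are the Fisher informations which interpolate between the
left and the right logarithmic derivatives. The main results are the
non-asymptotic inequalities of Theorem \ref{T:ineq}, the expansion in Theorem
\ref{T:main} and the minimax formula in Theorem \ref{T:minimax}.

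\section{From logarithmic derivatives to a volume element}

A state is a density operator on a separable Hilbert space $\iH$. Let
$0<s<1$. For a positive trace class $D$, a bounded $X$ and a trace class $A$
put
\begin{align}
Q_D^s(X)&:=s\,\Tr DXX^*+(1-s)\Tr DX^*X, \nonumber\\
\gamma_D^s(A)&:=\sup_X\big\{2\,\Real\Tr X^*A-Q_D^s(X)\big\}. \label{E:var}
\end{align}
These are the (uncentered) quantum covariance and the Fisher information
which correspond in the sense of \cite{P1,P2} to the operator monotone
function $f(t)=st+1-s$. In an eigenbasis of $D$ with eigenvalues $\lambda_i$,
\begin{equation}\label{E:sum}
\gamma_D^s(A)=\sum_{ij}\frac{|A_{ij}|^2}{m_s(\lambda_i,\lambda_j)},
\qquad m_s(a,b):=sa+(1-s)b,
\end{equation}
where $0/0=0$ and $x/0=\infty$ for $x>0$.

Let $D_\theta$ be a differentiable family of states. For $c\in\bbbc^p$ write
$\partial_c=\sum_jc_j\partial_j$. The {\bf Fisher matrices} of the family are
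the Hermitian matrices defined by
$$
c^*F_s(\theta)c=\gamma^s_{D_\theta}(\partial_cD_\theta).
$$
They are complex in general, and $F_{1-s}=\overline{F_s}$. The real matrix
$F_{1/2}$ is Helstrom's information. This family has been related to Holevo's
bound on the mean square error \cite{Ya,YT2}, and it governs the asymptotic
conversion of states under a symmetry \cite{YT1}.

Formula (\ref{E:sum}) shows that the Fisher matrices of
$D_\theta^{\otimes n}$ are $nF_s$ and that
\begin{equation}\label{E:dom}
\frac12F_{1/2}\le F_s\le\frac1{2s(1-s)}F_{1/2}.
\end{equation}
This estimate will justify the limits taken under integrals in $s$. By
(\ref{E:var}), $\gamma_D^s(A)$ is sublinear and lower semicontinuous in the
pair $(D,A)$. It decreases under channels (completely positive
trace-preserving maps) by the Schwarz inequality. For a state $D$ we have
$Q_D^s(X)\le\|X\|^2$, hence
\begin{equation}\label{E:trace}
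\|A\|_1^2\le\gamma_D^s(A).
\end{equation}

Let $\Theta$ be a smooth manifold of dimension $p\ge1$. A family $D_\theta$,
$\theta\in\Theta$, will be called {\bf regular} if it is injective and
continuously differentiable in trace norm, and if for every $s$ the matrix
$F_s(\theta)$ is finite, positive definite and continuous in $\theta$. In
finite dimension every injective $C^1$ immersion into the states of a fixed
rank is regular. Indeed, $X\mapsto sD_\theta X+(1-s)XD_\theta$ then has
constant rank and its range contains $\partial_jD_\theta$.

For a regular family the function $J$ in (\ref{E:J}) is positive and
continuous. The measure $J(\theta)\,d\theta$ is independent of the
coordinates, and we call it the {\bf Jeffreys measure}. When $D_\theta$
commutes with its derivatives, it is the classical one.

\section{Relation to the relative entropy}

The relative entropy $S(D\|M)=\Tr D(\log D-\log M)$ decreases under channels,
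is jointly lower semicontinuous, and satisfies
\begin{equation}\label{E:anti}
S(D\|M)\le S(D\|N)-\log b\qquad\mbox{if}\quad M\ge bN,
\end{equation}
see \cite{OP}. The {\bf Holevo information} of states $\rho(u)$ with prior
$\mu$ is
$$
\chi(\mu,\rho):=\int S(\rho(u)\|\bar\rho)\,d\mu(u),\qquad
\bar\rho:=\int\rho(u)\,d\mu(u).
$$
For every state $M$ one has Donald's identity
\begin{equation}\label{E:Donald}
\int S(\rho(u)\|M)\,d\mu(u)=\chi(\mu,\rho)+S(\bar\rho\|M).
\end{equation}

Several statements will be reduced to invertible matrices. Let $\Pi_k$ be
finite rank projections increasing to $I$, and consider the channels
$$
\alpha_k(A):=(1-k^{-1})\Pi_kA\Pi_k+
\big(\Tr A-(1-k^{-1})\Tr\Pi_kA\big)\frac{\Pi_k}{\Tr\Pi_k}.
$$
All states $\alpha_k(D)$ are bounded below on $\Pi_k\iH$ by a positive
constant depending only on $k$, and $\alpha_k(A)\to A$ in trace norm. By
monotonicity and lower semicontinuity, the quantities $F_s$, $S$ and $\chi$
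computed after $\alpha_k$ are bounded by the original ones and converge to
them.

The link between entropy and the matrices $F_s$ is the formula
\begin{equation}\label{E:log}
\frac{\log a-\log b}{a-b}=\int_0^1\frac{ds}{m_s(a,b)},
\end{equation}
which represents the Kubo--Mori metric as $\int_0^1\gamma^s\,ds$. We insert
it into de Bruijn's identity. That identity is known for quantum systems
\cite{KoS} and for quantum side information \cite{DH}. The version needed here
is proved below.

Denote by $g_t$ the centered Gaussian density on $\bbbr^p$ with covariance
$tI$. Let $w$ be a probability density on $\bbbr^p$ with finite second moments
and finite entropy $h(w)=-\int w\log w$. For a measurable family of states
$\rho(u)$ put $\sigma_0=w\rho$, $\sigma_t=\sigma_0*g_t$ and
$$
c^*\Phi_s(t)c:=\int\gamma^s_{\sigma_t(y)}(\partial_c\sigma_t(y))\,dy .
$$

\begin{lemma}\label{L:heat}
If $\iH$ is finite dimensional and $\rho(u)\ge\eps I$ for some $\eps>0$ and
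all $u$, then
$$
\chi(w,\rho)-h(w)=\lim_{T\to\infty}\Big(\frac12\int_0^T\!\!\int_0^1
\Tr\Phi_s(t)\,ds\,dt-\frac p2\log2\pi eT\Big).
$$
\end{lemma}

\proof
Let $w_t=w*g_t$ and $\rho_t=\sigma_t/w_t$. With $S(\,\cdot\,)$ denoting the
von Neumann entropy, set
$$
H(t):=h(w_t)-\chi(w_t,\rho_t)=-\int\Tr\sigma_t\log\sigma_t\,dy-S(\bar\rho).
$$
Since $\eps w_tI\le\sigma_t\le w_tI$, we have
$\|\log\sigma_t(y)\|\le C(1+|y|^2)$ locally uniformly in $t>0$. The
derivatives of $\sigma_t$ are bounded in norm by the functions
$w*|\partial^\alpha g_t|$, which have finite second moments. Moreover,
$\Tr\partial_j\sigma_t\,\partial_j\log\sigma_t$ is bounded by a multiple of
the integrable function $w*(|\partial_jg_t|^2/g_t)$. We may therefore
differentiate under the integral, use $\dot\sigma_t=\frac12\Delta\sigma_t$ and
integrate by parts. With (\ref{E:log}) this gives
$$
H'(t)=\frac12\sum_j\int\Tr\partial_j\sigma_t\,\partial_j\log\sigma_t\,dy
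=\frac12\int_0^1\Tr\Phi_s(t)\,ds .
$$

The function $H$ is continuous at $0$. Indeed, $h(w_t)\ge h(w)$, while
$\limsup_{t\to0}h(w_t)\le h(w)$ by the lower semicontinuity of $S(w_t\|g_1)$.
Also $\int w_tS(\rho_t)\to\int wS(\rho)$, because $\sigma_t\to\sigma_0$ in
$L^1$ and $(\Tr\sigma)S(\sigma/\Tr\sigma)$ is Lipschitz on the cone
$\sigma\ge\eps(\Tr\sigma)I$.

Finally, let $U$ have density $w$ and let $Z$ be an independent standard
Gaussian vector. By monotonicity, $\chi(w_T,\rho_T)$ is at most the mutual
information of $U$ and $U+\sqrt TZ$, which is $h(w_T)-\frac p2\log2\pi eT$.
Hence, as $T\to\infty$,
$$
\frac p2\log2\pi eT\le H(T)\le h(w_T)\le\frac p2\log2\pi eT+o(1).
$$
The statement follows by integrating $H'$. \qed

Relative entropy is not continuous uniformly in the dimension, but it is so on
the pairs which occur for mixtures. Call a pair of states $(D,M)$
{\bf $a$-thick} if for every $0<\delta\le1$ there is a state $N$ with
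$$
\|D-N\|_1\le\delta\qquad\mbox{and}\qquad M\ge a\delta^pN.
$$

\begin{lemma}\label{L:cont}
Let $a,\eps>0$. There are positive constants $C(a,p)$ and $\kappa(a,p,\eps)$,
independent of $\iH$, such that every $a$-thick pair satisfies
$S(D\|M)\le C$, and
$$
S(D'\|M')\ge S(D\|M)-\eps
$$
for all states $D',M'$ with $\|D-D'\|_1+\|M-M'\|_1\le\kappa$.
\end{lemma}

\proof
We use the integral representation behind Kosaki's formula \cite{Ko}. Let
$d_i,e_i$ and $\nu_j,f_j$ be the eigenvalues and eigenbases of $D$ and $M$,
and put
\begin{align*}
\psi_{D,M}(\lambda)&:=\sum_{ij}|\langle e_i,f_j\rangle|^2
\frac{d_i\nu_j}{\lambda d_i+\nu_j}\\
&\phantom{:}=\inf_X\big\{\Tr D(I-X)^*(I-X)+\lambda^{-1}\Tr MXX^*\big\}.
\end{align*}
The second expression shows that $\psi$ is increasing in $M$ and, with a
scalar $X$, that $\psi\le(1+\lambda)^{-1}$. The first one gives
\begin{equation}\label{E:int}
S(D\|M)=\int_0^\infty\Big(\frac1{1+\lambda}-\psi_{D,M}(\lambda)\Big)
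\frac{d\lambda}\lambda .
\end{equation}
Separating the cases $\nu\ge d/4$ and $\nu<d/4$, we see that
$$
\frac{\lambda d^2}{\lambda d+\nu}\le4\lambda d+4(\sqrt d-\sqrt\nu)^2.
$$
The Powers--St\o rmer inequality $\|D^{1/2}-N^{1/2}\|_2^2\le\|D-N\|_1$ now
yields, for a thick pair,
$$
1-\psi_{D,M}(\lambda)\le1-\psi_{D,N}\Big(\frac\lambda{a\delta^p}\Big)
\le\frac{4\lambda}{a\delta^p}+4\delta .
$$
For $\lambda\le1$ choose $\delta=\lambda^{1/(p+1)}$. It follows that the
integrand of (\ref{E:int}) is dominated on all $a$-thick pairs by one
integrable function. This proves the bound. Since the integrand is
non-negative for every pair of states, it remains to show that $\psi$ is
uniformly continuous in $(D,M)$ for $\lambda$ in compact subsets of
$(0,\infty)$.

The Fourier transform of $1/\cosh$ gives
$$
\psi_{D,M}(\lambda)=\int_{-\infty}^\infty\lambda^{-1/2+\im t}\,
\Tr\big(D^{1/2+\im t}M^{1/2-\im t}\big)\frac{dt}{2\cosh\pi t}.
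$$
The function $x^{1+2\im t}$ has Lipschitz constant $|1+2\im t|$ on
$[0,\infty)$. Expanding in the eigenbases of $D$ and $D'$, we get
$$
\|D^{1/2+\im t}-D'^{\,1/2+\im t}\|_2\le|1+2\im t|\,\|D-D'\|_1^{1/2}.
$$
The same holds for $M$, and the uniform continuity follows. \qed

\section{Inequalities}

In probability theory the entropy power lies between the inverse Fisher
information and the variance. The next theorem is the corresponding statement
for a parameter carried by a quantum system.

\begin{Thm}\label{T:ineq}
Let $w$ be a probability density on $\bbbr^p$ with finite second moments and
finite entropy, and let $\rho(u)$ be a measurable family of states.

{\rm(i)} Assume that $w$ and $\rho$ are $C^1$. Let $F^w=\int\nabla w\nabla
w^T/w$, let $F_s(u)$ be the Fisher matrices of $\rho$, and assume that
$\Phi_s:=F^w+\int F_s(u)w(u)\,du$ is finite for $s=1/2$. Then
\begin{equation}\label{E:upper}
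\chi(w,\rho)\le h(w)+\frac12\int_0^1\log\Det\frac{\Phi_s}{2\pi e}\,ds .
\end{equation}

{\rm(ii)} Let $Y_1^s,\dots,Y_p^s$ be operators, not necessarily self-adjoint,
which are bounded and norm continuous as functions of $s$. Define the error
covariance matrices $E_s$ by
$$
c^*E_sc=\int Q^s_{\rho(u)}(X_c(u))\,w(u)\,du,\qquad
X_c(u):=\sum_jc_j(Y_j^s-u_jI).
$$
Then
\begin{equation}\label{E:lower}
\chi(w,\rho)\ge h(w)-\frac12\int_0^1\log\Det(2\pi eE_s)\,ds .
\end{equation}
\end{Thm}

\proof
We may assume the hypothesis of Lemma \ref{L:heat}. Indeed, replace $\rho$ by
$\alpha_k(\rho)$ and $Y_j^s$ by $\Pi_kY_j^s\Pi_k$. Then $\Phi_s$ does not
increase, the new error covariance is at most $E_s+\eps_kI$ with $\eps_k\to0$,
and the Holevo informations converge.

(i) Since $\Tr\partial_j\rho=0$, we have $\Phi_s(0)=\Phi_s$. The derivatives
of $\sigma_0$ are integrable by (\ref{E:trace}). For a decomposition $c=a+b$
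in $\bbbc^p$,
$$
\partial_c\sigma_t(y)=\int\big(g_t(y-u)\,\partial_a\sigma_0(u)
+\partial_bg_t(y-u)\,\sigma_0(u)\big)\,du .
$$
Apply the sublinearity of $\gamma^s$ and integrate in $y$. The mixed term
vanishes because $\int\partial_bg_t=0$, so
$$
c^*\Phi_s(t)c\le a^*\Phi_sa+|b|^2/t .
$$
The choice $a=(I+t\Phi_s)^{-1}c$ gives $\Phi_s(t)\le\Phi_s(I+t\Phi_s)^{-1}$.
Consequently
$$
\int_0^T\Tr\Phi_s(t)\,dt\le\log\Det(I+T\Phi_s),
$$
and Lemma \ref{L:heat} implies (\ref{E:upper}).

(ii) Integration by parts and the definition of $\sigma_t$ give
$$
\int\Tr X_a(y)^*\partial_c\sigma_t(y)\,dy=a^*c,\qquad
\int Q^s_{\sigma_t(y)}(X_a(y))\,dy=a^*(E_s+tI)a .
$$
Using $X_a(y)$ in (\ref{E:var}) and maximizing over $a$, we obtain
$\Phi_s(t)\ge(E_s+tI)^{-1}$. Therefore
$$
\int_0^T\Tr\Phi_s(t)\,dt\ge p\log T-\log\Det E_s ,
$$
and Lemma \ref{L:heat} implies (\ref{E:lower}). \qed

For commuting states (\ref{E:upper}) is Efroimovich's inequality \cite{Ef}.
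Bounds of this type for the outcome of a quantum measurement are in
\cite{GLMM}. The heat flow method is due to Stam \cite{St}, and the two
estimates of $\Phi_s(t)$ follow the classical arguments of Zamir \cite{Za} and
van Trees \cite{vT}. In \cite{DH,KoS} the method is used with the Kubo--Mori
information. That would put $\int\Phi_s\,ds$ inside the determinant, and this
matrix is infinite for a non-constant family of pure states. The gain here
comes from estimating each $s$ separately.

Equality can hold in (\ref{E:upper}) for non-commuting states. Take the
coherent states $|u_1+\im u_2\rangle$ and $w=g_{N/2}$. The eigenvalues of
$F_s$ are $2/s$ and $2/(1-s)$, so the right-hand side is
$$
\int_0^1\log(1+N/s)\,ds=(N+1)\log(N+1)-N\log N .
$$
This is the entropy of the thermal state $\bar\rho$.

The integral over $s$ can be estimated by Helstrom's information alone.

\begin{Thm}\label{T:Hel}
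For a regular family,
\begin{equation}\label{E:Hel}
\Det F_{1/2}\le J^2\le(e/2)^{2p}\,\Det F_{1/2}.
\end{equation}
Under the assumptions of Theorem \ref{T:ineq}\,{\rm(i)},
\begin{equation}\label{E:Hel2}
\chi(w,\rho)\le h(w)+\frac12\log\Det\Big(\frac e{8\pi}\Phi_{1/2}\Big).
\end{equation}
\end{Thm}

\proof
By (\ref{E:var}), $c^*F_s^{-1}c$ is the infimum of $Q^s_D(X)$ under the
constraints $\Tr X\partial_jD=c_j$. Thus $F_s^{-1}$ is concave in $s$ and
$\log\Det F_s$ is convex. The latter function is symmetric about $s=1/2$,
which gives the lower bound. Next,
$m_s(a,b)\,m_{1-s}(a,b)\ge s(1-s)(a+b)^2$ and (\ref{E:sum}) imply
$$
\frac{F_s+F_{1-s}}2\le\frac{F_{1/2}}{4s(1-s)},
$$
and the same inequality follows for $\Phi_s$. Both upper bounds now come from
the concavity of $\log\Det$ and $-\int_0^1\log(4s(1-s))\,ds=2\log(e/2)$. \qed

\section{Asymptotics}

For a prior $\mu$ on $\Theta$ we use the notation
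$$
M_n^\mu:=\int D_\theta^{\otimes n}\,d\mu(\theta),\qquad
\chi_n(\mu):=\chi(\mu,D^{\otimes n}),\qquad
a_n:=\frac p2\log\frac n{2\pi e}.
$$

We start with Gaussian priors of width $n^{-1/2}$, for which the two bounds of
Theorem \ref{T:ineq} meet. Assume that the family is regular. Fix a point
$\theta$, local coordinates, a closed coordinate ball $B$ around $\theta$ and
a real positive definite matrix $\Sigma$. Let $G_{n,\eta}$ be the mixture
$M_n^\mu$ in which $\mu$ is the normal law $N(\eta,\Sigma/n)$ conditioned on
$B$. With $F_s=F_s(\theta)$ put
$$
r_\Sigma(u):=\frac12\int_0^1\Big(\log\Det(I+\Sigma F_s)
+\Tr(uu^T-\Sigma)F_s(I+\Sigma F_s)^{-1}\Big)\,ds .
$$

\begin{lemma}\label{L:local}
As $n\to\infty$ and $\eta\to\theta$,
$$
S\big(D^{\otimes n}_{\eta+u/\sqrt n}\,\big\|\,G_{n,\eta}\big)\to r_\Sigma(u)
$$
uniformly for $u$ in any bounded set. On such a set these pairs are
eventually $a$-thick with a common $a>0$.
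\end{lemma}

\proof
After a linear change of coordinates $\Sigma=I$. Write $r=r_I$ and $g=g_1$,
and let $\eta_n\to\theta$. Choose a smooth map $\beta:\bbbr^p\to\bbbr^p$ which
has bounded derivative, is the identity near $0$, and has such a small range
that $\eta_n+\beta(\,\cdot\,)\in B$ for large $n$. Put
$$
\rho_n(u):=D^{\otimes n}_{\eta_n+\beta(u/\sqrt n)},\qquad
G_n:=\int\rho_n\,g\,du,\qquad r_n(u):=S(\rho_n(u)\|G_n).
$$
The Fisher matrices of $\rho_n$ are bounded by $C/(s(1-s))$ uniformly in $n$
and $u$, and they converge to $F_s$ for each $u$. By (\ref{E:trace}),
$$
\|\rho_n(u)-\rho_n(v)\|_1\le L|u-v|
$$
with some $L\ge1$ independent of $n$. Averaging $\rho_n$ over the ball of
radius $\delta/L$ around $u$ shows that the pairs $(\rho_n(u),G_n)$ and
$(\rho_n(u),G_{n,\eta_n})$ are $a$-thick for bounded $u$ and large $n$. Since
$\|G_n-G_{n,\eta_n}\|_1\to0$, Lemma \ref{L:cont} reduces the statement to
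$r_n\to r$. The same lemma shows that the functions $r_n$ are locally bounded
and equicontinuous. So let $\tilde r$ be the locally uniform limit of a
subsequence. We have to prove that $\tilde r=r$.

Fatou's lemma and (\ref{E:upper}) give
\begin{equation}\label{E:mean}
\int\tilde r\,g\le\limsup_n\chi(g,\rho_n)
\le\frac12\int_0^1\log\Det(I+F_s)\,ds=\int r\,g .
\end{equation}
In the opposite direction we claim that
\begin{equation}\label{E:claim}
\liminf_n\chi(w,\rho_n)\ge\int r\,w-S(w\|g)
\end{equation}
for every bounded density $w$ of compact support. The channel
$\alpha_k^{\otimes n}$ does not increase the left-hand side, and the
right-hand side computed for $\alpha_k(D_\theta)$ converges to the original
one as $k\to\infty$. Hence it suffices to prove (\ref{E:claim}) for a $C^1$
family of invertible matrices. (Injectivity of the family and invertibility
of $F_s$ are not used in this step.)

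For $b\in\bbbc^p$ let $L_b$ be the solution of
$$
sD_{\eta_n}L_b+(1-s)L_bD_{\eta_n}=\partial_bD_{\eta_n},
$$
and let $\Lambda_b$ be $n^{-1/2}$ times the sum of the $n$ copies of $L_b$ in
the tensor product. We have $\Tr D_{\eta_n}L_b=0$ and
$\Tr L_b^*\partial_cD_{\eta_n}=b^*F_s(\eta_n)c$. In the state $\rho_n(u)$ the
mean of $\Lambda_b$ therefore tends to $u^TF_sb$, and the value of $Q^s$ on
the centered operator tends to $b^*F_sb$. Both limits are uniform in $s$ and
for bounded $u$. Define the operators of Theorem \ref{T:ineq}\,(ii) by
$$
\sum_jc_jY_j^s=\Lambda_b,\qquad b=(I+F_s)^{-1}c .
$$
Then $Q^s_{\rho_n(u)}(X_c(u))\to b^*F_sb+|u^Tb|^2$. With
$\Gamma=\int uu^Tw(u)\,du$ this means that
$$
E_s\to(I+F_s)^{-1}(\Gamma+F_s)(I+F_s)^{-1}
$$
uniformly in $s$. We substitute this limit into (\ref{E:lower}) and use
\begin{align*}
\log\Det(\Gamma+F_s)&\le\log\Det(I+F_s)+\Tr(\Gamma-I)(I+F_s)^{-1},\\
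h(w)-\frac p2\log2\pi e&=\frac12\Tr(\Gamma-I)-S(w\|g).
\end{align*}
The result is (\ref{E:claim}).

By (\ref{E:Donald}), $\int r_nw\ge\chi(w,\rho_n)$. Thus (\ref{E:claim})
implies $\int(r-\tilde r)w\le S(w\|g)$. Take $w$ proportional to
$e^{r-\tilde r}g$ on a ball and zero outside, and let the radius tend to
infinity. We obtain $\int e^{r-\tilde r}g\le1$. Together with (\ref{E:mean})
this gives
$$
\int\big(e^{r-\tilde r}-1-(r-\tilde r)\big)\,g\le0 .
$$
The integrand is continuous and non-negative, and it vanishes only where
$r=\tilde r$. \qed

The next result is the quantum form of (\ref{E:CB}). For the lower bound a
small fraction of the copies is measured. This turns the prior into a narrow
Gaussian posterior and leaves the other copies undisturbed.

\begin{Thm}\label{T:main}
Assume that $D_\theta$ is a regular family. Let $\mu$ be a compactly supported
prior which has a positive continuous density $w$ on an open set $O$. Then
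$$
S(D_\theta^{\otimes n}\|M_n^\mu)=\frac p2\log\frac n{2\pi e}
+\frac12\int_0^1\log\Det F_s(\theta)\,ds-\log w(\theta)+o(1)
$$
uniformly for $\theta$ in compact subsets of $O$.
\end{Thm}

\proof
Let $\theta_n\to\theta\in O$ and
$S_n:=S(D_{\theta_n}^{\otimes n}\|M_n^\mu)$. It is enough to show that
$S_n-a_n$ tends to $\log(J(\theta)/w(\theta))$. This quantity is independent
of the coordinates.

For the upper bound choose $B\subset O$ so small that
$w\ge e^{-\eps}w(\theta)$ on $B$, and let $\Sigma=\tau I$. Comparison of the
densities gives
$$
M_n^\mu\ge(1-o(1))\,e^{-\eps}w(\theta)\,(2\pi\tau/n)^{p/2}\,G_{n,\theta_n}.
$$
By (\ref{E:anti}) and Lemma \ref{L:local},
$$
\limsup_n(S_n-a_n)\le r_{\tau I}(0)-\frac p2\log\tau+\frac p2
-\log w(\theta)+\eps .
$$
As $\tau\to\infty$, the sum of the first three terms tends to
$\log J(\theta)$. Then let $\eps\to0$.

For the lower bound we need a measurement with finitely many outcomes whose
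probabilities $P_\eta(x)$ are bounded away from zero, have an invertible
Fisher matrix at $\theta$, and satisfy $P_\eta\ne P_\theta$ for all other
$\eta$ in the support of $\mu$. To get one, take $p$ two-outcome measurements
whose probabilities have independent differentials at $\theta$. They separate
$\theta$ from the nearby points, and by compactness finitely many others
separate it from the rest of the support. Perform one of these at random,
record which one, and mix the result with a uniformly distributed outcome. We
choose coordinates in which the Fisher matrix of $P$ at $\theta$ is $I$.

Fix $0<\eps<1$. Measure $m=\lfloor\eps n\rfloor$ copies and keep the other
$l=n-m$. Let $\hat P$ be the empirical distribution and
$\xi_n=\sqrt m(\hat P-P_{\theta_n})$. The log-likelihood ratio of $\eta$
against $\theta_n$ is
$$
\ell_n(\eta)=\sqrt m\sum_x\xi_n(x)\log\frac{P_\eta(x)}{P_{\theta_n}(x)}
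-mS(P_{\theta_n}\|P_\eta).
$$
Put $Z_n=\int e^{\ell_n}d\mu$, and let $\nu_n=Z_n^{-1}e^{\ell_n}\mu$ be the
posterior. The monotonicity of the relative entropy gives
\begin{equation}\label{E:split}
S_n\ge{\mathbb E}(-\log Z_n)+
{\mathbb E}\,S\big(D_{\theta_n}^{\otimes l}\,\big\|\,M_l^{\nu_n}\big),
\end{equation}
where the outcomes have distribution $P_{\theta_n}$.

The first term is treated by Laplace's method, as in \cite{CB1}. By the
central limit theorem and Skorokhod's representation we may assume that
$\xi_n\to\xi$ almost surely. The vector
$y=\sum_x\xi(x)\nabla\log P_\theta(x)$ is standard Gaussian, and for fixed $v$
$$
\ell_n(\theta_n+v/\sqrt m)\to v^Ty-|v|^2/2 .
$$
Let $B\subset O$ be a small ball and let $n$ be large. Pinsker's inequality
gives $\ell_n\le C|\xi_n||v|-c|v|^2$ at the points $\theta_n+v/\sqrt m$ of
$B$, and $\ell_n\le C\sqrt m|\xi_n|-cm$ on the rest of the support, with
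constants $c,C>0$. By dominated convergence, almost surely
$$
m^{p/2}Z_n\to(2\pi)^{p/2}w(\theta)e^{|y|^2/2},
$$
and the total variation distance between $\nu_n$ and
$N(\theta_n+y/\sqrt m,I/m)$ tends to $0$. The same estimates show that
$\log(m^{p/2}Z_n)\le C'(1+|\xi_n|^2)$. The right-hand side is uniformly
integrable, since $\xi_n$ has bounded fourth moments. Fatou's lemma yields
$$
\liminf_n\big({\mathbb E}(-\log Z_n)-a_n\big)
\ge\frac p2\log\eps-\log w(\theta).
$$

For the second term put $\tau=(1-\eps)/\eps$, $\Sigma=\tau I$ and
$\eta_n=\theta_n+y/\sqrt m$. Almost surely
$\|M_l^{\nu_n}-G_{l,\eta_n}\|_1\to0$ and
$\sqrt l(\theta_n-\eta_n)\to-\sqrt\tau\,y$. By Lemmas \ref{L:cont} and
\ref{L:local} and Fatou's lemma, the lower limit of the second term in
(\ref{E:split}) is at least
$$
{\mathbb E}\,r_{\tau I}(-\sqrt\tau\,y)
=\frac12\int_0^1\log\Det(I+\tau F_s)\,ds\ge\frac p2\log\tau+\log J(\theta).
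$$
Adding the two estimates, we get
$$
\liminf_n(S_n-a_n)\ge\log\frac{J(\theta)}{w(\theta)}+\frac p2\log(1-\eps),
$$
and $\eps\to0$ finishes the proof. \qed

For the Holevo information no smoothness of the prior is required.

\begin{Thm}\label{T:Holevo}
Assume that $D_\theta$ is a regular family and that $\mu$ is a compactly
supported prior with density $w$. Then
$$
\lim_n\big(\chi_n(\mu)-a_n\big)
=\int w(\theta)\log\frac{J(\theta)}{w(\theta)}\,d\theta\in[-\infty,\infty).
$$
\end{Thm}

\proof
Take a compact neighborhood of the support. Let $V'$ be its Jeffreys measure,
and let $\omega$ be the normalized Jeffreys measure on it. By
(\ref{E:Donald}) and Theorem \ref{T:main},
$$
\chi_n(\mu)=a_n+\log V'-S(M_n^\mu\|M_n^\omega)+o(1).
$$
It remains to show that $S(M_n^\mu\|M_n^\omega)\to S(\mu\|\omega)$.
Monotonicity gives the inequality $\le$ for each $n$. Conversely, perform on
every copy a measurement with countably many outcomes which separates states.
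The laws of the empirical distribution under $M_n^\mu$ and $M_n^\omega$
converge weakly to the images of $\mu$ and $\omega$ under an injective
continuous map. Monotonicity and the lower semicontinuity of the classical
relative entropy give the reverse inequality in the limit. \qed

In the minimax theorem a null set of singular points is allowed. At these
points the rank may change, for example.

\begin{Thm}\label{T:minimax}
Let the family $D_\theta$, $\theta\in\Theta$, be regular on an open subset
$\Theta_0$ and injective on a compact set $K$ of positive measure. Assume that
$K_0:=K\setminus\Theta_0$ is a null set (possibly empty), and that on a
neighborhood of $K_0$ one has $D_\theta=W_\theta W_\theta^*$ with $W_\theta$
locally Lipschitz in Hilbert--Schmidt norm. Then
$V:=\int_{K\cap\Theta_0}J(\theta)\,d\theta$ is finite, and both
$$
R_n:=\inf_M\sup_{\theta\in K}S(D_\theta^{\otimes n}\|M)
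\qquad\mbox{and}\qquad C_n:=\sup_{\mu(K)=1}\chi_n(\mu)
$$
are equal to
$$
\frac p2\log\frac n{2\pi e}+\log V+o(1).
$$
Here $M$ runs over all states on $\iH^{\otimes n}$. Moreover, if $\mu_n$ are
priors on $K$ with $C_n-\chi_n(\mu_n)\to0$, then $\mu_n$ converges weakly to
the Jeffreys prior $V^{-1}J(\theta)\,d\theta$ on $K$.
\end{Thm}

\proof
We have $C_n\le R_n$ by (\ref{E:Donald}). Theorem \ref{T:Holevo}, applied to
the normalized Jeffreys measures of compact sets exhausting $K\cap\Theta_0$,
gives $\liminf(C_n-a_n)\ge\log V$.

For the upper bound fix a Riemannian metric on $\Theta$. Let $N$ be an open
neighborhood of $K_0$ of volume at most $\eps$, contained in a fixed compact
neighborhood on which $W$ is Lipschitz. Let $N'$ be an open neighborhood of
$K_0$ whose closure lies in $N$. Regarding $W_\theta$ as a purification, we get
$$
\|D_\theta^{\otimes n}-D_\eta^{\otimes n}\|_1
\le2\sqrt{1-|\Tr W_\theta^*W_\eta|^{2n}}\le2\sqrt n\,\|W_\theta-W_\eta\|_2 .
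$$
Hence for $\theta\in N'$ the state $D_\theta^{\otimes n}$ and the uniform
mixture $G_\theta$ over the ball of radius $n^{-1/2}$ around $\theta$ form an
$a$-thick pair, with $a$ independent of $\eps$, $\theta$ and large $n$. By
Lemma \ref{L:cont}, $S(D_\theta^{\otimes n}\|G_\theta)\le C$. For large $n$
the ball lies in $N$, and its volume is at least $cn^{-p/2}$.

Choose a compact neighborhood $K'\subset\Theta_0$ of $K\setminus N'$ whose
Jeffreys measure exceeds that of $K\setminus N'$ by at most $\eps$. Put
$$
A_n:=\int_{K'}D_\eta^{\otimes n}J(\eta)\,d\eta
+b\int_ND_\eta^{\otimes n}\,d\,\mathrm{vol}(\eta),\qquad
b:=(2\pi e)^{p/2}e^C/c .
$$
The trace $t$ of $A_n$ is finite, independent of $n$ and at most
$V+(1+b)\eps$. Apply (\ref{E:anti}) to the first summand of $A_n$ and Theorem
\ref{T:main} when $\theta\in K\setminus N'$, and to the second summand when
$\theta\in N'$. This gives
$$
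\sup_{\theta\in K}S(D_\theta^{\otimes n}\|A_n/t)\le a_n+\log t+o(1).
$$
Comparison with the lower bound shows that $V\le t<\infty$. The expansions
follow when $\eps\to0$.

Finally, let $M_n$ be states attaining $R_n$ up to $o(1)$. If
$C_n-\chi_n(\mu_n)\to0$, then (\ref{E:Donald}) and Pinsker's inequality imply
$\|M_n^{\mu_n}-M_n\|_1\to0$. A diagonal choice in the first paragraph gives
one such sequence of priors which converges in total variation to the Jeffreys
prior $\omega$. Therefore $\|M_n^{\mu_n}-M_n^\omega\|_1\to0$ for every such
sequence. Taking partial traces, we find
$\int\varphi\,d\mu_n\to\int\varphi\,d\omega$ for all functions
$\varphi(\theta)=\Tr D_\theta^{\otimes k}X$. These form a dense subalgebra of
$C(K)$ by the Stone--Weierstrass theorem. \qed

\section{Particular models}

Consider first all $d\times d$ density matrices, with the coordinates
$D_{ii}$ for $i<d$ and the real and imaginary parts of $D_{ij}$ for $i<j$. At
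a diagonal $D$ the block of $F_s$ belonging to $i<j$ has the eigenvalues
$2/m_s(\lambda_i,\lambda_j)$ and $2/m_s(\lambda_j,\lambda_i)$. Thus
$$
J=\prod_i\lambda_i^{-1/2}\prod_{i<j}\frac2{\iota(\lambda_i,\lambda_j)},
\qquad
\iota(a,b):=\exp\int_0^1\log m_s(a,b)\,ds
=\frac1e\Big(\frac{a^a}{b^b}\Big)^{1/(a-b)}.
$$
This is the model of \cite{Ha,KS}. Here $J$ is the volume element of the
monotone metric associated with the identric mean $\iota$, which Grosse,
Krattenthaler and Slater had singled out for qubits, see \cite{Sl}. Theorem
\ref{T:minimax} covers the closed state space: take $D=W^2$ on the
Hilbert--Schmidt unit sphere of self-adjoint matrices, $K=\{W\ge0\}$ and
$\Theta_0=\{W>0\}$. The corresponding result for the closed probability
simplex is due to Xie and Barron \cite{XB}.

The appearance of a monotone metric is special to this model. No Riemannian
metric on the state space induces the Jeffreys measure on all submodels.
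Indeed, let $D=\Diag(a,b)$ be an invertible qubit state with $a\ne b$, and let
$A_0=\sqrt{ab}\,\sigma_z$ and $A_1=\sigma_x$. Then $\gamma_D^s(A_0)=1$, the
function $\varphi(s)=\gamma_D^s(A_1)$ is not constant, and
$\gamma_D^s(A_0\pm A_1)=1+\varphi(s)$. Write $J(A)$ for the value of $J$ on a
curve with tangent $A$. The strict convexity of $\log(1+e^x)$ gives
$$
J(A_0\pm A_1)^2=\exp\int_0^1\log(1+\varphi)\,ds
>1+\exp\int_0^1\log\varphi\,ds=J(A_0)^2+J(A_1)^2 ,
$$
so the parallelogram law fails.

For a family of real unit vectors, $F_s=F_{1/2}/(4s(1-s))$. The upper bound in
(\ref{E:Hel}) is then attained, while the lower one is attained by commuting
families. Theorem \ref{T:Holevo}, applied to the tensor product of the vectors
$(\cos\theta_j,\sin\theta_j)$ and a smooth prior with small support and finite
$F^w$, shows that the constant $e/8\pi$ in (\ref{E:Hel2}) cannot be lowered.

Finally, let a compact Lie group act unitarily on a finite dimensional $\iH$,
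and let the orbit of a state $D$ have dimension $p\ge1$. The orbit is a
regular family with tangent vectors of the form $\im[D,A_j]$, and its Jeffreys
measure is invariant. If $V$ is the total mass, then Theorem \ref{T:main}
gives
$$
S\Big(\int(UDU^*)^{\otimes n}dU\Big)-nS(D)
=\frac p2\log\frac n{2\pi e}+\log V+o(1).
$$
The left-hand side is the relative entropy of frameness of \cite{GMS}. In
particular, if $e^{-\im tA}De^{\im tA}$ has minimal period $2\pi$, it equals
$$
\frac12\log\frac{2\pi n}e+\frac12\int_0^1\log\Big(\sum_{ij}
\frac{(\lambda_i-\lambda_j)^2}{s\lambda_i+(1-s)\lambda_j}\,|A_{ij}|^2\Big)ds
+o(1).
$$
For these tangent vectors the dynamical uncertainty principle \cite{GHP} with
$f(t)=(1+t)/2$ reads $\Det(F_{1/2}/4)\le\Det[\Cov_D(A_i,A_j)]$. Together with
(\ref{E:Hel}) it yields
$$
\sqrt{\Det F_{1/2}}\le J\le(e/2)^p\sqrt{\Det F_{1/2}}
\le e^p\sqrt{\Det[\Cov_D(A_i,A_j)]}.
$$
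Thus the Helstrom volume in the uncertainty principle determines the Holevo
information of many copies of the orbit up to $p\log(e/2)+o(1)$, and $J$
determines it up to $o(1)$.

\end{document}
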